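\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Factorization and extension of sectorial operators]
{Factorization and extension of sectorial operators on Hilbert space}
\author{Claude}
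\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $-A$ generates a bounded holomorphic semigroup on a Hilbert space if and only if $A=BP$, with $B$ bounded and coercive and $P$ positive and self-adjoint. No functional calculus is assumed and the norm is not changed. Equivalently, $A$ is a perturbation of a positive self-adjoint operator with relative bound less than one, and the least bound is $\sqrt{1-M^{-2}}$, where $M$ is the resolvent constant of $A$. Parallel results describe all sectorial and all bisectorial operators.

It follows that the McIntosh square function norm is always equivalent to the $\ell^2$ norm of a Schauder decomposition, and that $A$ has a model of Nagy--Foia\c{s} type exactly when $B$ has a triangular factorization. We also show that a densely defined operator which merely satisfies the a priori resolvent estimate extends to the generator of a bounded holomorphic semigroup on the same space.

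\medskip
\noindent{\bf M.S.C.(2020):} Primary: 47B12; Secondary: 47A20, 47A45, 47A60, 47D06.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $H\neq\{0\}$ is a separable complex Hilbert space and $L(H)$ is the algebra of its bounded operators. Write $S_\omega$ for the closed sector $\{|\arg z|\le\omega\}\cup\{0\}$. A closed densely defined operator $A$ is \emph{sectorial} of type $\omega<\pi$ when its spectrum lies in $S_\omega$ and $z(z-A)^{-1}$ is bounded outside each larger sector. The types $\omega<\pi/2$ correspond to the bounded holomorphic semigroups $e^{-tA}$.

Suppose that $A$ is one-to-one and that $\omega<\theta<\pi$. Take a non-zero holomorphic function $\psi$ on the interior of $S_\theta$ with $|\psi(z)|\le C\min\{|z|^s,|z|^{-s}\}$ for some $s>0$, and set
\begin{equation}\label{sq}
\|x\|_A^2=\int_0^\infty\|\psi(tA)x\|^2\,\frac{dt}t .
\end{equation}
Up to equivalence this quantity does not depend on $\psi$ or $\theta$ \cite{MY}. Completing the set on which it is finite gives a Hilbert space $H_A$. By McIntosh's theorem \cite{Mc86}, $A$ has a bounded $H^\infty$-calculus precisely when $\|\cdot\|_A$ is equivalent to the norm of $H$.

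Operators with a bounded calculus have a well understood structure. Le Merdy \cite{LM} showed that for $\omega<\pi/2$ they are those similar to an operator whose numerical range lies in a sector of angle less than $\pi/2$. Gal\'e, Miana and Yakubovich \cite{GMY} characterized them by the existence of a functional model of Nagy--Foia\c{s} type. For a general $A$, their model represents the operator on $H_A$, and they estimated the gap between $H_A$ and $H$ by a power of $\log A$. Two questions remain. What does an arbitrary sectorial operator look like on its own space? And what exactly is the relation between $H$ and $H_A$?

The standard examples without a bounded calculus come from two constructions. Call $B\in L(H)$ \emph{coercive} if $\Re\ip{Bx}{x}\ge\eps\|x\|^2$ for some $\eps>0$. The first construction multiplies a positive self-adjoint operator $P$ by a coercive $B$. The product $BP$ is always sectorial, and the boundedness of its calculus is the abstract Kato square root problem, which has a negative answer \cite{Mc72,MY,AMN}. The second takes a conditional Schauder decomposition $(\De_k)$ of $H$ and forms $\sum2^k\De_k$ \cite{BC,Ve}.

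We answer both questions by showing that these constructions are universal, in the following sense.

\medskip
\noindent(1) \emph{Every sectorial operator of type less than $\pi/2$ equals $BP$, with $B$ coercive and $P$ positive and self-adjoint.} The other types are obtained by taking fractional powers.

\smallskip
\noindent(2) \emph{For every one-to-one sectorial operator there is a Schauder decomposition $(\De_k)$ of $H$ such that $\|x\|_A^2\asymp\sum\|\De_kx\|^2$.}

\medskip
The method does not need $z+A$ to be onto. It therefore also gives a version of the Friedrichs extension theorem with no hypothesis on the numerical range.

\medskip
\noindent(3) \emph{A densely defined operator with $|z|\,\|x\|\le M\|(z+A)x\|$ for $\Re z\ge0$ has a sectorial extension in $H$ of type less than $\pi/2$.}

\medskip
It is useful to compare (1) with Le Merdy's theorem. A bounded calculus means that $XA$ has sectorial numerical range for some positive invertible $X\in L(H)$. Sectoriality alone means that $XA$ is positive for some coercive $X$. Statement (1) is also a converse to the classical theorem on relatively bounded perturbations \cite[IX.2]{Kato}, and we prove it with the exact constant.

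For matrices, the existence of a factorization $BP$, without bounds on $B$, is a form of Lyapunov's theorem; see \cite{GS}. In infinite dimensions the closest result we know is due to Mehrmann and Reis \cite{MR}. They write the generator of any exponentially stable semigroup as a maximal dissipative operator times a bounded positive one. Their dissipative factor is unbounded whenever the generator is, whereas everything below depends on $B$ being bounded and coercive. For groups there is an analogue of (1) due to Haase \cite{Ha2}: after a renorming, the generator is a bounded perturbation of a skew-adjoint operator.

Several ideas in the proofs are borrowed. We turn an angle condition into a distance formula by duality, as Helson and Szeg\H o did for weights \cite{HS}. The argument of Section~\ref{sep} is close to Rantzer's proof \cite{Ra} of the Kalman--Yakubovich--Popov lemma, and for matrices Theorem~\ref{main} can be derived from that lemma and its variants \cite{IH}; see Section~\ref{final}. The Liouville argument for Theorem~\ref{unitary} follows the pattern of the operator Fej\'er--Riesz theorem \cite{Ro}. The projections in (2) are an abstract form of the adapted martingales of Coifman, Jones and Semmes \cite{CJS}. Finally, (3) needs a $\dbar$ estimate of corona type, in which we differentiate a family of orthogonal projections as in \cite{TW}.

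Section~\ref{results} contains the statements. Section~\ref{angles} treats the elementary implications. Section~\ref{sep} reduces the factorization to an inequality for Sylvester equations, and Section~\ref{syl} establishes that inequality. The theorems are proved in Section~\ref{proofs}, and Section~\ref{final} collects some complements and two open questions.

\section{Main results}\label{results}

We treat three cases together. Let $\Ga$ be one of the cones
\[
\Ga_+=\{z\in\CC:\Re z\ge0\},\qquad[0,\infty),\qquad i\RR .
\]

\begin{definition}
For a densely defined operator $A$, not necessarily closed, let $M_\Ga(A)\in[1,\infty]$ be the least constant $M$ such that
\begin{equation}\label{apriori}
|z|\,\|x\|\le M\|(z+A)x\|,\qquad z\in\Ga,\ x\in D(A),
\end{equation}
and put $\ga_\Ga(A)=\sqrt{1-M_\Ga(A)^{-2}}$. We call $A$ \emph{$\Ga$-sectorial} if $M_\Ga(A)<\infty$ and $z+A$ is onto for all $z\in\Ga\setminus\{0\}$. The class $\mathcal N_\Ga$ consists of the $\Ga$-sectorial operators with $M_\Ga=1$.
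\end{definition}

These are familiar classes:
\[
\begin{array}{c|c|c}
\Ga&\Ga\text{-sectorial}&\mathcal N_\Ga\\ \hline
\Ga_+&\text{sectorial of type}<\pi/2&\text{positive self-adjoint}\\
{[0,\infty)}&\text{sectorial}&\text{m-accretive}\\
i\RR&\text{bisectorial}&\text{self-adjoint}
\end{array}
\]
Here positive means $\ip{Px}{x}\ge0$. Equalities of operators always include equality of domains.

\begin{theorem}\label{main}
For a densely defined operator $A$ the following are equivalent.
\begin{itemize}
\item[(a)] $A$ is $\Ga$-sectorial.
\item[(b)] $A=BN$, where $B$ is coercive and $N\in\mathcal N_\Ga$.
\item[(c)] There are $N\in\mathcal N_\Ga$ and $\ga\in[0,1)$ such that $D(N)=D(A)$ and
\[
\|Ax-Nx\|\le\ga\|Nx\|,\qquad x\in D(A).
\]
\end{itemize}
In that case the least possible $\ga$ in \textup{(c)} exists and equals
\[
\ga_\Ga(A)=\sqrt{1-M^{-2}},\qquad M=\sup_{z\in\Ga\setminus\{0\}}\|z(z+A)^{-1}\|.
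\]
\end{theorem}

The new implication is from (a) to (b) and (c). For $\Ga=i\RR$ it says that every bisectorial operator is a coercive multiple of a self-adjoint one, which is the basic form of the perturbed Dirac operators in \cite{AMN,AKM}. The exact angle can be built in as well.

\begin{corollary}\label{allangles}
Let $0<\theta<\pi$. The sectorial operators of type less than $\theta$ are exactly the operators $(BP)^{2\theta/\pi}$ with $B$ coercive and $P$ positive self-adjoint.
\end{corollary}

If $\ga$ is allowed to exceed its least value, the factor $B$ can be chosen normal, and there is a canonical choice. The result resembles a polar decomposition.

\begin{theorem}\label{unitary}
Let $A$ be one-to-one and sectorial of type less than $\pi/2$, and let $\ga_{\Ga_+}(A)<\ga<1$. There is exactly one pair $(U,P)$, with $U$ unitary and $P$ positive self-adjoint, such that
\[
A=(I+\ga U)P
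\]
and $(\ga I+U)P$ is sectorial of type less than $\pi/2$.
\end{theorem}

The factorization yields realizations of $A$ on $H$ itself. The next statement applies to every holomorphic semigroup after a constant is added to $A$.

\begin{corollary}\label{models}
Let $A$ be sectorial of type less than $\pi/2$, with a bounded inverse.
\begin{itemize}
\item[(i)] There are a Gelfand triple $\mathcal V\subset\mathcal V_0\subset\mathcal V'$, with $\mathcal V'=H$ isometrically, and a bounded coercive form on $\mathcal V$ whose associated operator $\mathcal V\to\mathcal V'$ is $A$.
\item[(ii)] $A$ is unitarily equivalent to an orthogonal direct summand of an operator $-B(s)\,d^2/ds^2$ on the $H$-valued $L^2$ space of a circle. The coefficient $B(s)\in L(H)$ is strongly continuous and uniformly coercive.
\end{itemize}
\end{corollary}

So Lions' method of forms, read on the dual space, produces all holomorphic semigroups on Hilbert space. On the pivot space it produces only operators with a bounded calculus.

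We turn to operators for which only the a priori estimate is known.

\begin{theorem}\label{ext}
Let $A_0$ be a densely defined operator in $H$.
\begin{itemize}
\item[(i)] $A_0$ has an extension $A$ in $H$ that is sectorial of type less than $\pi/2$ if and only if $M:=M_{\Ga_+}(A_0)<\infty$. One can achieve
\[
M_{\Ga_+}(A)\le\Phi(M):=M+2\pi M^2e^{\pi^2M^2/4}.
\]
\item[(ii)] $A_0$ has a sectorial extension $A$ in $H$ if and only if $M_{[0,\infty)}(A_0)<\infty$. One can achieve $M_{[0,\infty)}(A)=M_{[0,\infty)}(A_0)$.
\end{itemize}
\end{theorem}

For constant $1$, the existence statements are the theorems of Friedrichs \cite[VI.2]{Kato} and Phillips \cite{Ph}.

Next we describe $H_A$. A \emph{Schauder decomposition} will be a family $(\De_k)_{k\in\ZZ}$ of bounded projections, possibly zero, such that $\De_j\De_k=0$ for $j\ne k$ and
\[
x=\sum_{k<0}\De_kx+\sum_{k\ge0}\De_kx,\qquad x\in H .
\]
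It is \emph{unconditional} when $\|x\|^2\asymp\sum\|\De_kx\|^2$. In a Hilbert space this agrees with the usual notion.

Let $A$ be one-to-one and sectorial of type $\omega$. Fix $\alpha\in(0,1]$ with $\alpha\omega<\pi/2$ and a factorization $A^\alpha=BP$ as in Theorem~\ref{main}. Let $E_k$ be the spectral projection of $P$ for $[2^k,\infty)$. The compression $B_k=E_kB|_{E_kH}$ is coercive, hence invertible on $E_kH$. Put
\begin{equation}\label{Qk}
Q_k=BB_k^{-1}E_k,\qquad\De_k=Q_k-Q_{k+1}.
\end{equation}

\begin{theorem}\label{schauder}
The family $(\De_k)$ in \eqref{Qk} is a Schauder decomposition of $H$, and
\begin{equation}\label{equiv}
\|x\|_A^2\asymp\sum_{k\in\ZZ}\|\De_kx\|^2,\qquad x\in H,
\end{equation}
the two sides being finite simultaneously. Thus $H_A$ is the $\ell^2$ sum of the spaces $\De_kH$. Conversely, every Schauder decomposition of $H$ satisfies \eqref{equiv} for some one-to-one sectorial operator.
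\end{theorem}

This identifies all the pairs $(H,H_A)$ that occur. The spectrum of $A$ may be connected, so that its functional calculus need not supply any projections.

\begin{theorem}\label{calc}
With the same notation, the following are equivalent.
\begin{itemize}
\item[(a)] $A$ has a bounded $H^\infty$-calculus.
\item[(b)] $A$ has a model of Nagy--Foia\c{s} type on $H$ in the sense of \cite[Theorem 2.7]{GMY}.
\item[(c)] The decomposition $(\De_k)$ is unconditional.
\item[(d)] $B=B_-B_+$, where $B_\pm$ are invertible in $L(H)$ and, for all $k$,
\[
B_+(E_kH)=E_kH,\qquad B_-(\Ker E_k)=\Ker E_k .
\]
\end{itemize}
\end{theorem}

The equivalence of (a) and (b) is the theorem of \cite{GMY}. Condition (d) is a triangular factorization along a chain of projections, of the kind studied by Gohberg and Kre\u\i n \cite{GK}.

\section{Resolvent estimates and angles}\label{angles}

The first lemma underlies the use of the normalized numerical range in \cite{Au}.

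\begin{lemma}\label{angle}
Let $1\le M<\infty$ and $\ga=\sqrt{1-M^{-2}}$. For vectors $a,b$ of a Hilbert space the following are equivalent:
\begin{itemize}
\item[(i)] $\|b\|\le M\|b+ta\|$ for all $t>0$;
\item[(ii)] $\Re\ip ab\ge-\ga\|a\|\,\|b\|$;
\item[(iii)] $\|a\|\le M\|a+tb\|$ for all $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
All three hold if $\Re\ip ab\ge0$. Otherwise
\[
\min_{t>0}\|b+ta\|^2=\|b\|^2-\frac{(\Re\ip ab)^2}{\|a\|^2},
\]
so (i) is equivalent to (ii). Condition (ii) is symmetric in $a$ and $b$.
\end{proof}

Since $\Ga$ is a cone, \eqref{apriori} is equivalent to each of the following, required for all $z\in\Ga$ and $x\in D(A)$:
\begin{gather}
\Re\ip{Ax}{zx}\ge-\ga\|Ax\|\,\|zx\|,\label{ang}\\
\|Ax\|\le M\|(z+A)x\|.\label{maxreg}
\end{gather}
In particular, $M_\Ga(N)=1$ means that $\Re\ip{Nx}{zx}\ge0$ for $z\in\Ga$. For the three cones this says that $N$ is positive, accretive or symmetric, respectively.

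\begin{lemma}\label{mobius}
Let $0\le\ga<1$. The map $K\mapsto K'=(K-\ga)(I-\ga K)^{-1}$ is a bijection of the closed unit ball of $L(H)$ and of the unitary group. For $\|K\|\le1$, the identities
\[
(I-\ga K)A=(1-\ga^2)N\qquad\text{and}\qquad A=(I+\ga K')N
\]
are equivalent, and they imply $KA=(\ga+K')N$.
\end{lemma}

\begin{proof}
We have
\[
\|(I-\ga K)y\|^2-\|(K-\ga)y\|^2=(1-\ga^2)(\|y\|^2-\|Ky\|^2),
\]
and the inverse map is obtained by replacing $\ga$ with $-\ga$. The remaining claims follow from
\[
I+\ga K'=(1-\ga^2)(I-\ga K)^{-1},\qquad\ga+K'=K(I+\ga K').\qedhere
\]
\end{proof}

\begin{lemma}\label{easy}
Let $X$ be coercive, let $A$ be densely defined, and suppose that $N=XA$ satisfies $M_\Ga(N)=1$.
\begin{itemize}
\item[(i)] $M_\Ga(A)<\infty$. If $\|I-X\|\le\ga<1$, then $\ga_\Ga(A)\le\ga$.
\item[(ii)] $A$ is $\Ga$-sectorial if and only if $N\in\mathcal N_\Ga$.
\end{itemize}
\end{lemma}

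\begin{proof}
The operators $X_\tau=(1-\tau)I+\tau X$, $0\le\tau\le1$, are coercive with a common constant $\eps$. For $z\in\Ga\setminus\{0\}$ we get $\Re\ip{(zX_\tau+N)x}{zx}\ge\eps|z|^2\|x\|^2$, whence
\begin{equation}\label{low}
\|(zX_\tau+N)x\|\ge\eps|z|\,\|x\|,\qquad x\in D(A).
\end{equation}
Since $zX_1+N=X(z+A)$, this gives $M_\Ga(A)\le\|X\|/\eps$. If $\|I-X\|\le\ga$, then \eqref{ang} follows from $\Re\ip{Ax}{zx}\ge\Re\ip{(I-X)Ax}{zx}$.

By \eqref{low} and a Neumann series, if $zX_\tau+N$ is onto, then so is $zX_\sigma+N$ whenever $|\sigma-\tau|\,\|I-X\|<\eps$. Hence $z+N$ is onto if and only if $X(z+A)$ is. This proves (ii).
\end{proof}

\section{A separation argument in the trace class}\label{sep}

We now let the spectral parameter in \eqref{maxreg} be a matrix. The trace and Hilbert--Schmidt norms are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

\begin{definition}
Let $\widehat M_\Ga(A)$ be the least $M\in[1,\infty]$ such that
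\begin{equation}\label{sylv}
\|AZ\|_2\le M\|AZ+ZT\|_2
\end{equation}
for every finite-dimensional Hilbert space $E$, every linear map $Z\colon E\to D(A)$, and every $T\in L(E)$ with numerical range in $\Ga$.
\end{definition}

\begin{proposition}\label{HB}
Suppose that $\widehat M_\Ga(A)\le M<\infty$, and let $\ga=\sqrt{1-M^{-2}}$. Then there is $X\in L(H)$ with $\|I-X\|\le\ga$ and $M_\Ga(XA)=1$.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the convex cone of finite rank operators $K\in L(H)$ with range in $D(A)$ and numerical range in $\Ga$. We first prove that
\begin{equation}\label{trace}
\Re\tr(AK)\ge-\ga\|AK\|_1,\qquad K\in\mathcal K.
\end{equation}

Let $0\neq K\in\mathcal K$. Since $K+K^*\ge0$, we have $\Ker K=\Ker K^*$. Therefore $K=JK_0J^*$, where $J$ is the inclusion of $E=KH$ in $H$ and $K_0$ is invertible on $E$. For $\eps>0$ define $W=|AJK_0|+\eps$ on $E$, and put
\[
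Z=JK_0W^{-1/2},\qquad T=W^{1/2}K_0^{-1}W^{1/2}.
\]
The cone $\Ga$ is invariant under conjugation, so $K_0^{-1}$ and $T$ have numerical range in $\Ga$. Moreover $ZT=JW^{1/2}$ and $Z(ZT)^*=K$. It follows that
\begin{gather*}
\ip{AZ}{ZT}_2=\tr(AK),\qquad\|ZT\|_2^2=\tr W,\\
\|AZ\|_2^2=\tr\big(W^{-1}|AJK_0|^2\big)\le\tr W.
\end{gather*}
Inequality \eqref{sylv} holds with $tT$ in place of $T$ for all $t>0$. Lemma~\ref{angle}, applied in the Hilbert--Schmidt class, gives
\[
\Re\tr(AK)\ge-\ga\tr W=-\ga\big(\|AK\|_1+\eps\dim E\big).
\]
Letting $\eps\to0$ proves \eqref{trace}.

For a trace class operator $Y$, put
\[
p(Y)=\inf_{K\in\mathcal K}\big\{\ga\|Y+AK\|_1+\Re\tr(AK)\big\}.
\]
Taking $K=0$ and using \eqref{trace}, we see that $|p(Y)|\le\ga\|Y\|_1$. The functional $p$ is sublinear because $\mathcal K$ is a convex cone. By the Hahn--Banach theorem it dominates a real linear functional, which has the form $Y\mapsto\Re\tr(CY)$ with $C\in L(H)$ and $\|C\|\le\ga$.

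Set $X=I+C$. From $p(-AK)\le\Re\tr(AK)$ we obtain $\Re\tr(XAK)\ge0$ for all $K\in\mathcal K$. The choice $K=\bar z\ip{\cdot}{x}x$, with $z\in\Ga$ and $x\in D(A)$, gives $\Re\ip{XAx}{zx}\ge0$.
\end{proof}

\section{Estimates for Sylvester equations}\label{syl}

It remains to pass from scalar parameters to matrix parameters.

\begin{proposition}\label{complete}
Let $M=M_\Ga(A)<\infty$.
\begin{itemize}
\item[(i)] If $\Ga=[0,\infty)$ or $\Ga=i\RR$, then $\widehat M_\Ga(A)\le M$.
\item[(ii)] If $\Ga=\Ga_+$ and $A$ is $\Ga_+$-sectorial, then $\widehat M_\Ga(A)\le M$.
\item[(iii)] If $\Ga=\Ga_+$, then in any case $\widehat M_\Ga(A)\le\Phi(M)$.
\end{itemize}
\end{proposition}

Part (ii) is a case of von Neumann's inequality with operator coefficients. In (iii) the hypothesis provides no holomorphic left inverse of $z+A$. We use a smooth one instead, and control the error with the following lemma. As usual, $\partial$ and $\dbar$ are the derivatives in $z$ and $\bar z$.

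\begin{lemma}\label{rays}
Let $h\ge0$ be smooth on $\Ga_+\setminus\{0\}$, with $h(z)\le C(1+|z|)^{-2}$. Suppose that, for some $\mu\ge0$, we have $\dbar\partial\log h\ge-\mu|z|^{-2}$ wherever $h>0$. Then
\[
\int_0^\infty h(re^{i\phi})\,dr\le e^{\pi^2\mu/2}\int_\RR h(i\xi)\,d\xi,\qquad|\phi|\le\pi/2 .
\]
\end{lemma}

\begin{proof}
Put $w(s,\phi)=e^{s+2\mu\phi^2}h(e^{s+i\phi})$. The Laplacian $\nabla^2$ in $(s,\phi)$ equals $4|z|^2\dbar\partial$. So $\nabla^2\log w\ge0$, and hence $\nabla^2w\ge0$, wherever $w>0$. An interior zero of $w$ is a minimum, so $\nabla^2w\ge0$ there too.

Since $w\le C'e^{-|s|}$, the function $m(\phi)=\int_\RR w(s,\phi)\,ds$ is continuous on $[-\pi/2,\pi/2]$. Test $\nabla^2w\ge0$ against $\eta(\phi)\chi(s/n)$, where $\eta,\chi\ge0$ are smooth with compact support and $\chi=1$ near $0$. Letting $n\to\infty$ gives $m''\ge0$ in the sense of distributions. Thus $m(\phi)\le\max_\pm m(\pm\pi/2)$, which implies the assertion.
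\end{proof}

\begin{proof}[Proof of Proposition~\ref{complete}]
In case (i), $T$ has an orthonormal basis of eigenvectors $e_j$, with eigenvalues $z_j\in\Ga$. Then $(AZ+ZT)e_j=(z_j+A)Ze_j$, and \eqref{sylv} follows by squaring \eqref{maxreg} and summing.

\smallskip
\emph{Step 1: passage to the imaginary axis.} Let $\Ga=\Ga_+$, and fix $Z\neq0$ and $T$. Replacing $T$ by $T+\eps$, we may assume that its spectrum lies in the open right half-plane. Let $\mathcal H$ be the space of operators $E\to H$ with the Hilbert--Schmidt norm. Let $\mathcal R$ be the finite-dimensional subspace of those with range in $ZE$. The operator $A$ maps $\mathcal R$ into $\mathcal H$ by composition, and \eqref{apriori} and \eqref{maxreg} hold on $\mathcal R$, column by column.

Put $D=(T+T^*)^{1/2}$, $b=ZD\in\mathcal R$, and
\[
f(z)=Z(T-z)^{-1}D,\qquad u(z)=(AZ+ZT)(T-z)^{-1}D .
\]
These rational functions vanish at infinity and have no poles in $\Re z\le0$. The function $f$ takes values in $\mathcal R$, and
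\begin{equation}\label{eqn}
(z+A)f(z)=u(z)-b .
\end{equation}
For real $\xi$,
\[
(T-i\xi)^{-1}D^2(T^*+i\xi)^{-1}=(T-i\xi)^{-1}+(T^*+i\xi)^{-1},
\]
and the integral of the right side over $\RR$ is $2\pi I$. Writing $\|\cdot\|_*$ for the norm of $L^2(i\RR;\mathcal H)$, we conclude that
\[
\|Af\|_*^2=2\pi\|AZ\|_2^2,\qquad\|u\|_*^2=2\pi\|AZ+ZT\|_2^2 .
\]
So we must estimate $\|Af\|_*$ by $\|u\|_*$.

\smallskip
\emph{Step 2: Stokes' formula.} Suppose that $G\colon\Ga_+\setminus\{0\}\to L(\mathcal H)$ is smooth and satisfies
\begin{equation}\label{G}
\|G(z)\|\le M,\qquad G(z)(z+A)v=Av\quad(v\in\mathcal R).
\end{equation}
The function $k(z)=Af(-\bar z)$ is antiholomorphic near $\Ga_+$, is $O((1+|z|)^{-1})$ there, and equals $Af$ on $i\RR$. Put $q(z)=\ip{G(z)b}{k(z)}$. Since $zG(z)b=Ab-G(z)Ab$, we have $q(z)=O((1+|z|)^{-2})$. Also $\dbar q=\ip{(\dbar G)b}{k}$.

By \eqref{eqn} and \eqref{G}, $Af=Gu-Gb$ on $i\RR\setminus\{0\}$. Hence
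\[
\|Af\|_*^2\le M\|u\|_*\|Af\|_*+\Big|\int_\RR q(i\xi)\,d\xi\Big| .
\]
Apply Stokes' formula to $q\,dz$ on half-annuli exhausting $\Ga_+$. The integrals over the half-circles tend to zero. With $dS$ denoting area measure, we get
\begin{equation}\label{stokes}
\|Af\|_*^2\le M\|u\|_*\|Af\|_*+2\int_{\Ga_+}\|(\dbar G)b\|\,\|k\|\,dS .
\end{equation}
In case (ii) we take $G(z)=A(z+A)^{-1}$. It is holomorphic, so the last integral vanishes and (ii) is proved.

\smallskip
\emph{Step 3: the least squares inverse.} For (iii), let $J\colon\mathcal R\to\mathcal H$ be the inclusion. The operator $F(z)=(z+A)J$ is one-to-one for $z\in\Ga_+\setminus\{0\}$. Define smooth functions of $z$ by
\[
L=(F^*F)^{-1}F^*,\qquad Y=JL,\qquad G=AJL,\qquad\Pi=I-FL .
\]
Then $LF=I$, and $FL$ is the orthogonal projection onto the range of $F$. So \eqref{maxreg} gives \eqref{G}, and \eqref{apriori} gives $\|Y(z)\|\le M/|z|$.

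We have $\partial F=J$, $\dbar F=0$ and $LL^*=(F^*F)^{-1}$. Differentiating $L$ yields $\partial L=-LY$ and $\dbar L=LY^*\Pi$. Consequently
\begin{gather*}
\dbar G=GY^*\Pi,\qquad\dbar Y=YY^*\Pi,\\
\partial\Pi=-\Pi Y,\qquad\dbar\Pi=-Y^*\Pi,\qquad\dbar\partial\Pi=Y^*\Pi Y-\Pi YY^*\Pi .
\end{gather*}
Put $h=\|\Pi b\|^2=\ip{\Pi b}{b}$. The first formula gives
\begin{equation}\label{dbarG}
\|(\dbar G)b\|\le M^2|z|^{-1}h^{1/2}.
\end{equation}
The formulas for $\Pi$ give
\[
\partial h=-\ip{\Pi Yb}{\Pi b},\qquad\dbar\partial h=\|\Pi Yb\|^2-\|Y^*\Pi b\|^2 .
\]
By the Cauchy--Schwarz inequality, wherever $h>0$,
\[
\dbar\partial\log h=\frac{h\,\dbar\partial h-|\partial h|^2}{h^2}\ge-\frac{\|Y^*\Pi b\|^2}{h}\ge-\frac{M^2}{|z|^2}.
\]

Further, $h\le\|b\|^2$ and $z\Pi b=-\Pi Ab$, so $h=O((1+|z|)^{-2})$. On the imaginary axis \eqref{eqn} gives $\Pi b=\Pi u$, so $h\le\|u\|^2$ there. Apply Lemma~\ref{rays} to $h$ with $\mu=M^2$, and to $\|k\|^2$ with $\mu=0$. We find that
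\[
\int_0^\infty h(re^{i\phi})\,dr\le e^{\pi^2M^2/2}\|u\|_*^2,\qquad
\int_0^\infty\|k(re^{i\phi})\|^2\,dr\le\|Af\|_*^2 .
\]
Since $dS=r\,dr\,d\phi$, these estimates and \eqref{dbarG} bound the integral in \eqref{stokes} by $\pi M^2e^{\pi^2M^2/4}\|u\|_*\|Af\|_*$. Therefore $\|Af\|_*\le\Phi(M)\|u\|_*$.
\end{proof}

\section{Proofs of main results}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (a), and let $\ga=\ga_\Ga(A)$. Parts (i) and (ii) of Proposition~\ref{complete}, together with Proposition~\ref{HB}, give a contraction $K$ such that $M_\Ga((I-\ga K)A)=1$. By Lemma~\ref{easy}, the operator $N=(1-\ga^2)^{-1}(I-\ga K)A$ lies in $\mathcal N_\Ga$. By Lemma~\ref{mobius}, $A=(I+\ga K')N$. So (c) holds with $\ga=\ga_\Ga(A)$.

Assume (c) with some $\ga$. The map $Nx\mapsto Ax-Nx$ is well defined and extends to an operator $\ga K'$ on $H$ with $\|K'\|\le1$. This gives (b) with $B=I+\ga K'$. Lemmas~\ref{mobius} and~\ref{easy}(i) show in addition that $\ga_\Ga(A)\le\ga$.

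Finally, (b) implies (a) by Lemma~\ref{easy}, because $B^{-1}$ is coercive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{allangles}]
If $A$ is sectorial of type $\omega$, $\beta>0$ and $\beta\omega<\pi$, then $A^\beta$ is sectorial of type $\beta\omega$ and $(A^\beta)^{1/\beta}=A$; see \cite[Section 3.1]{Ha}. Apply this to $A$ with $\beta=\pi/(2\theta)$, and to $BP$ with $\beta=2\theta/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unitary}]
By Lemma~\ref{mobius} it suffices to show that there is exactly one unitary $V$ such that
\begin{equation}\label{Vcond}
\begin{gathered}
(I-\ga V)A\ \text{ is positive self-adjoint},\\
VA\ \text{ is sectorial of type less than }\pi/2 .
\end{gathered}
\end{equation}
Put $\kappa=1-\ga^2$, $M=M_{\Ga_+}(A)$ and $G(z)=A(z+A)^{-1}$. Then $\kappa M^2<1$, and \eqref{maxreg} shows that
\[
W(\xi)=I-\kappa G(i\xi)^*G(i\xi),\qquad\xi\ne0,
\]
lies between $(1-\kappa M^2)I$ and $I$. We use the spectral factorization theorem \cite{De}, \cite[Chapter V]{SzNF}: a bounded, measurable and uniformly positive function $W\colon\RR\to L(H)$ equals $\Theta(i\xi)^*\Theta(i\xi)$ almost everywhere, where $\Theta$ and $\Theta^{-1}$ are bounded holomorphic $L(H)$-valued functions on $\Re z>0$.

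Fix $x\in D(A)$ and consider the holomorphic functions
\begin{align*}
g_+(z)&=\Theta(z)(z+A)x,&&\Re z>0,\\
g_-(z)&=\big(\Theta(-\bar z)^*\big)^{-1}\big[(z+A)x-\kappa G(-\bar z)^*Ax\big],&&\Re z<0 .
\end{align*}
Both are $O(1+|z|)$. At $z=i\xi$ the bracket equals $W(\xi)(i\xi+A)x$, so their boundary values agree almost everywhere. By the theorems of Morera and Liouville, they are restrictions of one polynomial of degree at most one. Hence there are linear maps $V_0,R\colon D(A)\to H$ with
\[
\Theta(z)(z+A)x=zV_0x+Rx .
\]
On the axis this gives $\|i\xi V_0x+Rx\|^2=\|(i\xi+A)x\|^2-\kappa\|Ax\|^2$. Comparing powers of $\xi$, we get
\begin{equation}\label{coef}
\begin{gathered}
\|V_0x\|=\|x\|,\qquad\|Rx\|=\ga\|Ax\|,\\
\Im\ip{Rx}{V_0x}=\Im\ip{Ax}{x}.
\end{gathered}
\end{equation}
A one-to-one sectorial operator on $H$ has dense range. So $V_0$ extends to an isometry of $H$, and $R=\ga V_1A$ for an isometry $V_1$ of $H$.

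Both isometries are onto. To see this, let $y\in H$ and $t>0$, and put $y_t=\Theta(t)^{-1}y$, which is bounded in $t$. Taking $x=(t+A)^{-1}y_t$ gives
\[
y=V_0(I-G(t))y_t+\ga V_1G(t)y_t .
\]
The operator $A^*$ is also one-to-one and sectorial. So $G(t)^*$ tends strongly to $0$ as $t\to\infty$, and to $I$ as $t\to0$. Thus the second term tends weakly to zero as $t\to\infty$, and the first does so as $t\to0$. The ranges of $V_0$ and $V_1$ are weakly closed, so both contain $y$.

Set $V=V_0^*V_1$. Then $z+\ga VA=V_0^*\Theta(z)(z+A)$, so $z(z+\ga VA)^{-1}$ is bounded on $\Re z>0$. Hence $VA$ is sectorial of type less than $\pi/2$. By \eqref{coef}, $N=(I-\ga V)A$ is symmetric. For $x\in D(A)$ and $x(t)=e^{-tA}x$ we have
\[
\frac d{dt}\ip{Nx(t)}{x(t)}=-2\Re\ip{(I-\ga V)Ax(t)}{Ax(t)}\le0,\qquad t>0 .
\]
The function $\ip{Nx(t)}{x(t)}$ is continuous at $0$, and it tends to zero at infinity because $\|Ax(t)\|=O(1/t)$. So $\ip{Nx}{x}\ge0$, and $N$ is self-adjoint by Lemma~\ref{easy}. This proves \eqref{Vcond}.

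For uniqueness, let $V$ be any unitary satisfying \eqref{Vcond}, and put $\Theta_V(z)=(z+\ga VA)(z+A)^{-1}$. This function and its inverse are bounded and holomorphic on $\Ga_+\setminus\{0\}$. The symmetry of $(I-\ga V)A$ gives $\Theta_V^*\Theta_V=W$ on the axis.

If $\widetilde V$ is a second solution, then $\Theta_V\Theta_{\widetilde V}^{-1}$ and its inverse are bounded and have unitary boundary values. By the maximum principle both are contractive. So this function takes unitary values, and is therefore a constant $U_0$. From $z+\ga VA=U_0(z+\ga\widetilde VA)$ we get $U_0=I$ and $V=\widetilde V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{models}]
Write $A=BP$. Then $P$ has a bounded inverse.

(i) Give $\mathcal V=D(P)$ the norm $\|Pv\|$ and $\mathcal V_0=D(P^{1/2})$ the norm $\|P^{1/2}v\|$. The pairing $(y,v)\mapsto\ip{y}{Pv}$ extends the inner product of $\mathcal V_0$ and identifies $H$ isometrically with the antidual of $\mathcal V$. The form $\ip{BPu}{Pv}$ is bounded and coercive on $\mathcal V$, and its operator is $BP$.

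(ii) For $\delta>0$ let $D=\delta\lceil\delta^{-1}P^{1/2}\rceil$, a self-adjoint operator with spectrum in $\delta\ZZ$. As $\delta\to0$, $PD^{-2}\to I$ in norm. Fix $\delta$ so small that $B'=BPD^{-2}$ is coercive. Then $A=B'D^2$.

On the circle $\RR/(2\pi/\delta)\ZZ$ put $B(s)=e^{isD}B'e^{-isD}$. Conjugate $-B(s)\,d^2/ds^2$ by the unitary operator of multiplication by $e^{isD}$, and expand in Fourier series. The result is $\bigoplus_{n\in\ZZ}B'(n\delta+D)^2$, and the summand with $n=0$ is $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
The conditions are necessary because \eqref{apriori} passes to restrictions. Conversely, let $M=M_\Ga(A_0)<\infty$ for the relevant cone. Put $M'=\Phi(M)$ in case (i) and $M'=M$ in case (ii). Propositions~\ref{complete} and~\ref{HB} give an operator $X$ with
\[
\|I-X\|\le\sqrt{1-(M')^{-2}},\qquad M_\Ga(XA_0)=1 .
\]
Thus $XA_0$ is densely defined, and it is positive in case (i) and accretive in case (ii). By the theorems of Friedrichs and Phillips, it has a positive self-adjoint or an m-accretive extension $N$, respectively. The operator $A=X^{-1}N$ extends $A_0$. By Lemma~\ref{easy} it is $\Ga$-sectorial, with $M_\Ga(A)\le M'$.
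\end{proof}

\begin{proof}[Proof of Theorem~\ref{schauder}]
Take $\psi(z)=z(1+z)^{-2}$. Using $\psi(z^\alpha)$ in \eqref{sq} and changing variables shows that $\|\cdot\|_A$ and $\|\cdot\|_{A^\alpha}$ are equivalent. So we may assume that $\alpha=1$ and $A=BP$. Below, $C$ denotes constants independent of $k$, $t$ and $x$.

The operators $B_k^{-1}$ are uniformly bounded, hence so are the $Q_k$. From \eqref{Qk} we read off
\begin{equation}\label{EQ}
E_kQ_k=E_k,\qquad Q_kE_k=Q_k,\qquad Q_kBE_k=BE_k .
\end{equation}
So $Q_k$ is the projection onto $BE_kH$ along $\Ker E_k$. The ranges decrease and the kernels increase with $k$, which gives $Q_jQ_k=Q_{\max(j,k)}$.

As $k\to\infty$, $Q_k=Q_kE_k\to0$ strongly. As $k\to-\infty$, $E_k\to I$ strongly because $P$ is one-to-one, and therefore
\[
I-Q_k=(I-Q_k)B(I-E_k)B^{-1}\to0
\]
strongly. Hence $(\De_k)$ is a Schauder decomposition.

The space $\De_kH$ lies in both $\Ker E_{k+1}$ and $BE_kH$. Thus
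\begin{equation}\label{right}
\|A\De_k\|\le C2^k,\qquad\|A^{-1}\De_k\|\le C2^{-k}.
\end{equation}
By \eqref{EQ} we also have $\De_kBE_{k+1}=0$ and $\De_k=\De_kE_k$. For $x\in D(A)$ this yields
\begin{equation}\label{left}
\|\De_kAx\|\le C2^k\|x\|,\qquad\|\De_kx\|\le C2^{-k}\|Ax\| .
\end{equation}
The operators $(tA)^j(1+tA)^{-2}$, $j=0,1,2$, are bounded uniformly in $t>0$. Combining this with \eqref{right} and \eqref{left}, we obtain
\begin{equation}\label{ortho}
\|\psi(tA)\De_k\|+\|\De_k\psi(tA)\|\le C\rho(2^kt),\qquad\rho(s)=\min\{s,s^{-1}\}.
\end{equation}

We have $x=\sum\De_kx$, and also $x=6\int_0^\infty\psi(tA)^2x\,dt/t$ as an improper integral \cite[Section 5.2]{Ha}. By \eqref{ortho},
\begin{align*}
\|\psi(tA)x\|&\le C\sum_k\rho(2^kt)\,\|\De_kx\|,\\
\|\De_kx\|&\le C\int_0^\infty\rho(2^kt)\,\|\psi(tA)x\|\,\frac{dt}t .
\end{align*}
Since $\sum_k\rho(2^kt)\le4$ and $\int_0^\infty\rho(2^kt)\,dt/t=2$, Schur's test gives \eqref{equiv}. The finitely supported sequences are dense in the $\ell^2$ sum of the spaces $\De_kH$, so this sum is the completion $H_A$.

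Conversely, let $(\De_k)$ be any Schauder decomposition. Then $A=\sum2^k\De_k$ is one-to-one and sectorial \cite{BC,Ve}. Indeed, the sequences $(z(z-2^k)^{-1})_k$ are bounded and have bounded variation, uniformly outside each sector, so Abel summation bounds the resolvent. Here $\psi(tA)\De_k=\De_k\psi(tA)=\psi(2^kt)\De_k$. So \eqref{ortho} holds, and \eqref{equiv} follows as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{calc}]
Each of (a) and (b) is equivalent to $\|x\|_A\asymp\|x\|$, by \cite{Mc86} and \cite[Theorem 2.7]{GMY}. By Theorem~\ref{schauder}, so is (c). Put $F_k=E_k-E_{k+1}$.

Assume (d). Then $B_-E_kB_-^{-1}$ is the projection onto $BE_kH$ along $\Ker E_k$, so it equals $Q_k$. Hence $\De_k=B_-F_kB_-^{-1}$, and (c) follows.

Assume (c). From \eqref{EQ} we get $E_{k+1}\De_k=0$ and $Q_{k+1}F_k=0$, and then
\[
F_k\De_kF_k=F_k,\qquad\De_kF_k\De_k=\De_kE_k\De_k=\De_k .
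\]
So $\De_k$ maps $F_kH$ isomorphically onto $\De_kH$, with inverse $F_k$ and with bounds independent of $k$. By (c), the series $B_-=\sum\De_kF_k$ converges strongly to an invertible operator. It satisfies $B_-F_k=\De_kB_-$, and hence $B_-E_k=Q_kB_-$. Therefore $B_-(\Ker E_k)=\Ker E_k$ and $B_-(E_kH)=BE_kH$. Taking $B_+=B_-^{-1}B$ gives (d).
\end{proof}

\section{Comments and final remarks}\label{final}

\noindent{\bf a.} {\it The underlying linear system.} The models of \cite{GMY} come from a system whose control and observation operators are both multiples of $\sqrt A$. Its natural state space is $H_A$. The system behind the present paper is
\[
x'=-Ax+u,\qquad y=Ax,
\]
with transfer function $A(z+A)^{-1}$. Expanding the square shows that $\|Ax-Nx\|\le\ga\|Ax\|$ is the Riccati inequality
\[
2\Re\ip{Ax}{Nx}\ge\|Nx\|^2+(1-\ga^2)\|Ax\|^2 .
\]
For matrices, its solvability in positive $N$ is the bounded real case of the Kalman--Yakubovich--Popov lemma. For this particular system the inequality itself forces $NA^{-1}$ to be bounded and coercive, with constants independent of the dimension. Theorem~\ref{unitary} provides the stabilizing solution of the corresponding equation. By uniqueness, every unitary operator commuting with $A$ commutes with $U$ and $P$.

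\medskip
\noindent{\bf b.} {\it Restrictions.} Theorem~\ref{ext} has a dual form, which is a generation theorem without a uniqueness hypothesis. Let $A_1$ be closed and densely defined. Suppose that for each $y\in H$ and $z\in\Ga_+\setminus\{0\}$, the equation $(z+A_1)x=y$ has some solution with $|z|\,\|x\|\le M\|y\|$. Then a restriction of $-A_1$ generates a bounded holomorphic semigroup on $H$.

Indeed, for $y\in D(A_1^*)$ we have $\|y\|^2=\ip{x}{(\bar z+A_1^*)y}$, so $M_{\Ga_+}(A_1^*)\le M$. If $A$ is the extension of $A_1^*$ given by Theorem~\ref{ext}(i), then $A^*$ is the required restriction of $A_1$.

\medskip
\noindent{\bf c.} {\it Approximation by matrices.} Every bounded holomorphic semigroup on $H$ is a strong limit of semigroups with finite rank generators and no larger resolvent constant. Write $A=(I+C)P$ with $\|C\|\le\ga_{\Ga_+}(A)$. Choose increasing finite rank orthogonal projections $\Pi_n$ whose ranges together form a core for $P$, and put
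\[
A_n=(I+\Pi_nC\Pi_n)\,\Pi_nP\Pi_n .
\]
By Theorem~\ref{main}, $M_{\Ga_+}(A_n)\le M_{\Ga_+}(A)$, so the semigroups $e^{-tA_n}$ are uniformly bounded. Also $A_nx\to Ax$ on the core. The Trotter--Kato theorem gives $e^{-tA_n}\to e^{-tA}$ strongly.

\medskip
\noindent{\bf d.} {\it Two questions.} We do not know whether $\Phi(M)$ can be replaced by $M$ in Theorem~\ref{ext}(i). Nor do we know whether a smaller angle can be preserved. If $|z|\,\|x\|\le M\|(z-A_0)x\|$ for all $z\notin S_\theta$, where $\theta<\pi/2$, must $A_0$ have a sectorial extension of type $\theta$?

\end{document}
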